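\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\OPT}{OPT}

\title{Inference from Auction Prices in General Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The per-unit prices of a dominant-strategy mechanism are known to determine the agents' values under single-item proportional weights, and to fail to do so when that rule is extended to complements. This paper considers all continuous mechanisms in all downward-closed environments. We show that every monotone social choice function can be approximated arbitrarily well on average, in the allocations and payments of all agents but one, by a continuous and strictly monotone one whose price function is invertible on the whole value space. Inference therefore costs essentially at most a $1/n$ fraction of expected welfare or revenue, whatever the complementarities. When values are bounded away from zero, inference is also compatible with a constant fraction of the optimal welfare at every profile: $1/2-\eps$ for an even number of agents and $1/3-\eps$ for an odd number. Both inverses can be computed efficiently. Topological arguments show that, in general, the exceptional agent cannot be avoided and the constant cannot be made close to one.
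\end{abstract}

\section{Introduction}

An analyst who knows the rules of an auction can often recover the bidders' values from their bids \citep{GPV}. When the bids are confidential, she may see only the per-unit prices that the bidders are charged. This paper asks which outcomes a designer can implement if the values must be recoverable from these prices. We find that in every downward-closed environment the designer has to give up very little.

The closest earlier work is that of \citet{HJNW}, who posed the problem of inference from prices. They prove that single-item proportional weights rules have invertible price functions, and they invert them in polynomial time. They also show that exponential weights rules are not invertible when there are complementarities. Their positive result rests on the theorem of \citet{GN}, by which a map on a box is one-to-one if all principal minors of its Jacobian are positive. In the related problem of inverting a demand system, \citet{BGH} obtain uniqueness from a substitutes condition. \citet{CHN} design rank-based auctions that trade a little revenue for better inference from bids.

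Two questions remain after the counterexample of \citet{HJNW}. Is the failure caused by the complementarities themselves, or only by the choice of rule? If other rules can be inverted, how much welfare do they lose, and can the inversion be done efficiently?

We study these questions for single-dimensional agents and social choice functions that are continuous and strictly monotone. Continuity is the source of the difficulty. A continuous one-to-one map from $n$ values to $n$ prices has no spare dimension and cannot change orientation. On the other hand, the payment identity ties the price of a winner to her threshold, and with complementarities the thresholds can fold the value space onto itself.

Our main result is that {\em every} monotone social choice function is, apart from a single agent, a limit of social choice functions that admit inference (Theorem~\ref{thm:main}). The approximation is on average over a prior, which may be correlated. The inference is exact at every profile. In particular, a $1-1/n$ fraction of the optimal expected welfare or revenue can be approached. The exceptional agent cannot always be avoided: with two agents, no continuous rule close to the efficient provision of a public good admits inference (Proposition~\ref{prop:public}).

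We then ask for a guarantee at every profile. When values lie in $[\ell,1]$ for a known $\ell>0$, we give a rule that admits inference and obtains a constant fraction of the optimal welfare (Theorem~\ref{thm:half}). The constant does not deteriorate with the environment, the number of agents, or the range of values. Some constant loss is necessary for all continuous mechanisms (Theorem~\ref{thm:lower}). We do not determine the best constant.

Both positive results come with polynomial-time inversion algorithms. The rule of the main result needs polynomially many bits of each price. Its inverse becomes polynomially conditioned if any fixed fraction of the agents may go unserved. The inverse of the second rule has a Lipschitz constant polynomial in $n$, $1/\eps$, and $1/\ell$.

Our approach is to design the prices first and to derive the allocation from them. The price of an agent who is almost never served is nearly unconstrained, so it can carry information about the others. Several ingredients are borrowed. We combine rounded values into one number as in the superposition theorem of \citet{Kol}, and we make a map invertible by building it in layers as in the cipher of \citet{Fei}. We smooth the optimal welfare as in \citet{Nes}. The reduction of inversion to binary search on one aggregate follows \citet{HJNW}.

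\paragraph{Organization.}
Section~\ref{s:prelim} gives the model and shows how to pass from prices to allocations. Section~\ref{s:ident} contains the two constructions and the impossibility results. Section~\ref{s:comp} gives the inversion algorithms. Supporting calculations are in the appendices.

\section{Preliminaries}
\label{s:prelim}

There are $n\ge2$ agents with linear utilities and values $v_i\in[0,1]$. An {\em environment} is a downward-closed family of feasible sets of agents that contains all singletons. Let $X$ be the convex hull of their indicator vectors, and let $\OPT(v)=\max_{x\in X}v\cdot x$. The set $X$ is downward closed in $\R^n_+$, and so
\begin{equation}
\label{eq:feas}
y\in X\ \text{ and }\ 0\le x\le(1-\eps)y+(\eps/n)\mathbf 1\quad\Longrightarrow\quad x\in X .
\end{equation}
A {\em social choice function}, or rule, is a measurable map $x:[0,1]^n\to X$. It is {\em monotone} if each $x_i$ is non-decreasing in $v_i$. We write $\clip(t)=\min\{1,\max\{0,t\}\}$. Norms without a subscript are sup norms.

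\begin{theorem}[\citealp{Mye}]
A mechanism $(x,p)$ in which agents with value zero pay nothing is dominant strategy incentive compatible exactly when $x$ is monotone and $p_i(v)=v_ix_i(v)-\int_0^{v_i}x_i(z,v_{-i})\,\dd z$ for all $i$ and $v$.
\end{theorem}

The analyst observes the per-unit prices $\rho=\pi(v)$, where the {\em price function} is
\begin{equation}
\label{eq:price}
\pi_i(v)=\frac{p_i(v)}{x_i(v)}=v_i-\frac{\int_0^{v_i}x_i(z,v_{-i})\,\dd z}{x_i(v)},
\end{equation}
with $\pi_i(v)=0$ when $v_i=0$.

\begin{definition}
A social choice function is {\em admissible} if it is continuous and each $x_i$ is strictly increasing in $v_i$. It is {\em identified on} $D\subseteq[0,1]^n$ if its price function is one-to-one on $D$.
\end{definition}

An admissible rule has a continuous price function, with $0<\pi_i(v)<v_i$ when $v_i>0$. The next lemma goes in the other direction.

\begin{lemma}
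\label{lem:design}
Let $\pi$ be continuous on $[0,1]^n$, with $\pi_i$ strictly increasing in $v_i$ and $cv_i\le\pi_i(v)\le(1-c)v_i$ for some $c>0$. Write $d(z)=z-\pi_i(z,v_{-i})$ and define
\begin{equation}
\label{eq:xhat}
\hat x_i(v)=\frac{d(1)}{d(v_i)}\exp\Big(-\int_{v_i}^1\frac{\dd z}{d(z)}\Big),
\end{equation}
with $\hat x_i(0,v_{-i})=0$. For any positive continuous functions $a_i(v_{-i})$, the map $x_i=a_i\hat x_i$ is continuous, is strictly increasing in $v_i$, and has price function $\pi$.

Conversely, if $f$ is a positive continuous allocation curve and $d(z)$ is $z$ minus its price, then the right side of~\eqref{eq:xhat} equals $f(v_i)/f(1)$.
\end{lemma}

\begin{proof}
Let $u(z)=d(1)\exp(-\int_z^1 1/d)$, so that $\hat x_i=u/d=u'$. We have $u(z)\le z^{1/(1-c)}$ and $\hat x_i\le v_i^{c/(1-c)}/c$. Thus $\hat x_i$ is continuous at $v_i=0$, the function $u$ is its integral from zero, and its price is $z-u/\hat x_i=\pi_i$. As Stieltjes measures, $\dd\log\hat x_i=\dd\pi_i/d$, so $\hat x_i$ is strictly increasing. The factor $a_i$ cancels in~\eqref{eq:price}. For the converse, $u(z)=\int_0^zf$ satisfies $f=u/d$ and $(\log u)'=1/d$.
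\end{proof}

The impossibility results use two standard facts \citep[see][]{Llo}.

\begin{fact}
\label{f:top}
Let $\Omega\subseteq\R^n$ be open and connected, and let $f:\Omega\to\R^n$ be continuous and one-to-one.
\begin{enumerate}
\item The map $f$ takes open sets to open sets.
\item The Brouwer degree $\deg(f,\Omega',\rho)$ has the same value, $+1$ or $-1$, for all bounded open $\Omega'$ with closure in $\Omega$ and all $\rho\in f(\Omega')$.
\end{enumerate}
\end{fact}

\section{Identification and Non-identification}
\label{s:ident}

Section~\ref{s:one} approximates an arbitrary monotone rule by an identified one. Section~\ref{s:two} gives an identified rule with a welfare guarantee at every profile. Section~\ref{s:imp} shows that neither result can be made lossless. Auxiliary notation is local to each subsection.

\subsection{Sufficiency of One Unserved Agent}
\label{s:one}

We begin with the main result.

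\begin{theorem}
\label{thm:main}
Fix an environment, a monotone social choice function $x^*$ with payments $p^*$, a distribution on $[0,1]^n$ with a density, and an agent $o$. For every $\eps>0$ there is an admissible social choice function $x$, identified on $[0,1]^n$, whose allocations and payments satisfy
\[
\mathbf E\,|x_i(v)-x^*_i(v)|+\mathbf E\,|p_i(v)-p^*_i(v)|\le\eps\qquad\text{for all }i\ne o .
\]
\end{theorem}

Taking $o$ to be the agent who contributes least to the objective gives the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $x^*$ have expected welfare (respectively, revenue) $R$. For every $\eps>0$, some admissible rule that is identified on $[0,1]^n$ has expected welfare (respectively, revenue) at least $(1-1/n)R-\eps$.
\end{corollary}

We reduce the theorem to rules given by finite tables. Fix an integer $K\ge3$ and a width $0<\omega\le1/(4K)$. The {\em staircase}
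\[
r(z)=\sum_{k=1}^{K-1}\clip\Big(1+\frac{z-k/K}{\omega}\Big)
\]
is continuous and equals $k$ on $[k/K,(k+1)/K-\omega]$. We apply it to profiles coordinatewise. A value $z$ is {\em settled} if $r(z)$ is an integer that is at least $2$. It is {\em safe} if $z\ge2/K$ and $z$ is at distance at least $2\omega$ from every multiple of $1/K$. Safe values are settled. A {\em table} is a map $\bar x:\{0,\dots,K-1\}^n\to X$ with $\bar x_i$ non-decreasing in its $i$th argument.

\begin{lemma}
\label{lem:table}
For every table $\bar x$ and $0<\eps<1/2$ there is an admissible rule $x$, identified on $[0,1]^n$, such that $|x_i(v)-\bar x_i(r(v))|\le2\eps$ for all $i\ge2$ whenever all values are safe.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Renumber so that $o=1$. Let $\bar x(c)$ be the average of $x^*$ over the cube $c/K+[0,1/K)^n$. This is a table because $X$ is convex and $x^*$ is monotone. As $K\to\infty$, these averages converge to $x^*$ in $L^1$ of Lebesgue measure. With $\omega=1/(4K^2)$, the profiles that contain an unsafe value have measure $O(n/K)$. Lemma~\ref{lem:table} therefore gives identified rules with $x_i\to x_i^*$ in $L^1$ for $i\ge2$. By the payment identity, $p_i\to p_i^*$ in $L^1$ as well. All these functions are bounded by one, so they also converge in expectation under any density.
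\end{proof}

The rest of this subsection proves Lemma~\ref{lem:table}. The prices of agents $1$ and $2$ will reveal two linear combinations of the rounded values. For each other agent $i$, we eliminate her own term between the two combinations. The result is a number that does not depend on $v_i$ and that encodes the rounded values of everyone else. It selects the price curve that she faces. Because the analyst can compute this number, the prices are invertible. Because agent $i$ cannot affect it, her price is monotone. The parameters are
\[
\zeta=\frac{\eps}{4n},\qquad \mu=\frac{\zeta^2}{8K^3},\qquad N=2nK,\qquad \tau=\frac{\mu^4}{N^{n+4}},\qquad \theta=\frac{\tau}{8N}.
\]

We first list the price curves. For $i\ge2$ and $c=(c_k)_{k\ne i}\in\{0,\dots,K-1\}^{n-1}$, let $f_{i,c}$ be the piecewise linear interpolation of $k\mapsto\bar x_i(k,c)+\zeta(k+1)/K$ on $[0,K-1]$.

\begin{lemma}
\label{lem:curves}
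The allocation curve $z\mapsto f_{i,c}(r(z))$ has price $P_{i,c}(r(z))$ for a function $P_{i,c}:[0,K]\to[0,1]$. Each $P=P_{i,c}$, and also the default curve $P_0(y)=\mu y$, has $P(0)=0$, has slopes in $[\mu,1/\mu]$, and satisfies $P(r(z))\le(1-4\mu)z$.
\end{lemma}

Each agent's curve will be evaluated at her {\em level}
\[
y_i=r(v_i)+\theta v_i+\tau\clip(r(v_i))\,H_i,
\]
where $H_i=0$ for $i\ge3$ and
\[
H_1=\sum_{k\ge3}N^k\,r(v_k),\qquad H_2=K\sum_{k\ge3}k\,N^k\,r(v_k).
\]
The level $y_i$ is strictly increasing in $v_i$. Since $H_i\le N^{n+2}$ and $\clip(r(z))\le2Kz$,
\begin{equation}
\label{eq:level}
\theta v_i\le y_i-r(v_i)\le\mu^4v_i .
\end{equation}
Define {\em signals} $s_i$ and {\em codewords} $w_i(c)$ by
\begin{align*}
s_2&=y_1, & w_2(c)&=c_1+\tau\sum\nolimits_{k\ge3}N^kc_k,\\
s_i&=iKy_1-y_2, & w_i(c)&=iKc_1-c_2+\tau K\sum\nolimits_{k\ge3,\,k\ne i}(i-k)N^kc_k\qquad(i\ge3).
\end{align*}

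\begin{lemma}
\label{lem:code}
For each $i\ge2$, the codewords of distinct vectors $c$ differ by at least $\tau$. If all values in $v_{-i}$ are settled, then $|s_i-w_i(r(v_{-i}))|\le\tau/8$. If $i\ge3$ and $r(v_1),r(v_2)\ge1$, then $s_i$ does not depend on $v_i$.
\end{lemma}

The proofs of Lemmas~\ref{lem:curves} and~\ref{lem:code} are in Appendix~\ref{a:one}. Let $\beta(t)=\clip(2-8|t|/\tau)$. Define {\em gates} $\lambda_2=1$ and $\lambda_i=\clip(2\min\{y_1,y_2\}-3)$ for $i\ge3$. The price function is $\pi_1=P_0(y_1)$ and
\begin{equation}
\label{eq:pione}
\pi_i=P_0(y_i)+\lambda_i\sum_c\beta\big(s_i-w_i(c)\big)\big(P_{i,c}(y_i)-P_0(y_i)\big)\qquad(i\ge2).
\end{equation}
At most one term of the sum has nonzero weight. Thus $\pi_i=Q_i(y_i)$, where the curve $Q_i$ is a convex combination of $P_0$ and one $P_{i,c}$.

\begin{lemma}
\label{lem:inj}
The function $\pi$ satisfies the hypotheses of Lemma~\ref{lem:design} and is one-to-one on $[0,1]^n$.
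\end{lemma}

\begin{proof}
The function is continuous. Lemma~\ref{lem:curves} and~\eqref{eq:level} give $\mu\theta v_i\le\pi_i\le(1-3\mu)v_i$.

For monotonicity, note that for $i\le2$ the curve $Q_i$ does not depend on $v_i$. Now let $i\ge3$. If $r(v_1)<1$ or $r(v_2)<1$, then $\lambda_i=0$ for all $v_i$, and $Q_i=P_0$. Otherwise $s_i$ does not depend on $v_i$, so only the gate can change the curve. Suppose an increase in $v_i$ raises $y_i$ by $\Delta>0$. It raises $r(v_i)$ by at most $\Delta$, so it changes $y_1$ and $y_2$ by at most $\tau nKN^n\Delta\le\mu\Delta/4$, and the gate by at most $\mu\Delta/2$. The curves take values in $[0,1]$ and have slopes at least $\mu$. Hence $\pi_i$ rises by at least $\mu\Delta/2$.

For injectivity, the price $\pi_1$ determines $y_1$. This determines $Q_2$, and then $\pi_2$ determines $y_2$. The pair $(y_1,y_2)$ determines every curve $Q_i$, so for $i\ge3$ the price $\pi_i$ determines $y_i$ and hence $v_i$. These values determine $H_1$ and $H_2$. Finally $y_1$ and $y_2$ determine $v_1$ and $v_2$.
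\end{proof}

When some value is unsettled, the other agents may face curves that are unrelated to the table. We reduce their allocations there through the factors $a_i$, which do not affect prices. Let $\chi:[0,1]\to[0,1]$ be continuous, equal to one at safe values, and equal to zero at unsettled values. Set $a_1=\zeta$ and
\[
a_i(v_{-i})=\zeta+(1-\eps)\,f_{i,r(v_{-i})}(K-1)\prod_{k\ne i}\chi(v_k)\qquad(i\ge2),
\]
where the second term is read as zero if some value in $v_{-i}$ is unsettled. These functions are continuous. Let $x_i=a_i\hat x_i$ as in Lemma~\ref{lem:design}. The next lemma is also proved in Appendix~\ref{a:one}.

\begin{lemma}
\label{lem:close}
If all values are settled and $i\ge2$, then $\big|f_{i,r(v_{-i})}(K-1)\,\hat x_i(v)-\bar x_i(r(v))\big|\le2\zeta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
By Lemmas~\ref{lem:design} and~\ref{lem:inj}, it remains to check feasibility and accuracy. If all values are settled, Lemma~\ref{lem:close} gives $x(v)\le(1-\eps)\bar x(r(v))+3\zeta\mathbf 1$. If some $v_k$ is unsettled, then $x_i(v)\le\zeta$ for all $i\ne k$, and $x_k(v)\le1-\eps+2\zeta$. In both cases $x(v)\in X$ by~\eqref{eq:feas}. If all values are safe, the product in $a_i$ equals one, and Lemma~\ref{lem:close} gives $|x_i(v)-\bar x_i(r(v))|\le\eps+3\zeta\le2\eps$.
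\end{proof}

\subsection{Two-Sided Social Choice Functions}
\label{s:two}

The rule above serves almost no one on a small set of profiles. The next theorem has no such exceptions within its range of values.

\begin{theorem}
\label{thm:half}
Fix an environment, $\ell\in(0,1)$, and $\eps>0$, and let $D=[\ell,1]^n$. There is an admissible social choice function that is identified on $D$ and whose welfare at every $v\in D$ is at least $(1/2-\eps)\OPT(v)$ if $n$ is even, and at least $(1/3-\eps)\OPT(v)$ if $n$ is odd.
\end{theorem}

First let $n$ be even. Split the agents into {\em sides} $A$ and $B$ of equal size, and pair each agent $j$ with a {\em partner} $\bar\jmath$ on the other side. The rule serves the side with the larger welfare. Each agent on the trailing side has a price that is almost flat in her own value and that reports how far her partner's price lies below the partner's value.

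Assume $\eps\le1/10$, and set
\[
\alpha=\frac\eps n,\quad \Lambda=\frac{5n}{\alpha^2\ell},\quad \delta=\Lambda^{-2},\quad \eta=\Lambda^{-3},\quad \tau=\Lambda^{-5},\quad M=\Lambda^5,\quad \kappa=\frac{\ell}{4M}.
\]
For a side $S$, let $X_S$ be the set of points of $X$ supported on $S$. The set $Y_S=(1-\eps)X_S+\alpha\mathbf 1_S$ is contained in $X$. For $v\in\R^n$ define the smoothed welfare
\[
W_S(v)=\max_{q\in Y_S}\Big(v\cdot q-\frac{\alpha\ell}2\|q\|_2^2\Big).
\]
The function $W_S$ is convex and depends only on $v_S$. Its gradient is the maximizer $q^S(v)$, which is $1/(\alpha\ell)$-Lipschitz in the Euclidean norm \citep{Nes}. For $j\in S$ write $q_j=q^S_j\in[\alpha,1]$. The {\em lead} is $\gamma(v)=W_A(v)-W_B(v)$. For any number $g$, write $g_j=g$ for $j\in A$ and $g_j=-g$ for $j\in B$.

For $v\in D$ and $j\in S$, let $U_j(v)=W_S(v)-W_S(\ell/2,v_{-j})$. By convexity, $\alpha\ell/2\le U_j\le q_j(v_j-\ell/2)$. Define
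\begin{equation}
\label{eq:E}
E_j(v,g)=\frac{\min\{\max\{g_j-\tau,0\},\,U_j(v)\}}{q_j(v)}\ \le\ v_j-\ell/2 .
\end{equation}
For $v\notin D$, evaluate $E_j$ at the coordinatewise projection of $v$ onto $D$. The function $E_j$ is non-decreasing in $g_j$ and depends on $v$ only through $v_S$. When $g_j>\tau$, the function $\log E_j$ is $\Lambda$-Lipschitz in $v$, because $\log U_j$ and $\log q_j$ have Lipschitz constants at most $4n/(\alpha\ell)$ and $n/(\alpha^2\ell)$.

Let $G(g)$ equal $\eta/(1-\kappa)$ for $g\le-\tau$, equal $1$ for $g\ge\tau$, and be linear in between. Then $\lambda(g)=1-\eta/G(g)$ rises from $\kappa$ to $1-\eta$. We write the prices with the lead as a separate argument:
\begin{align}
e_j&=E_j(v,g)\exp\big(-\delta(1+v_{\bar\jmath})\big),\label{eq:e}\\
\bar\pi_j(v,g)&=\ell/2+\lambda(g_j)\big(v_j-\ell/2-e_j-Me_{\bar\jmath}\big).\label{eq:pitwo}
\end{align}
The price function on $D$ is $\pi(v)=\bar\pi(v,\gamma(v))$. The following lemma is proved in Appendix~\ref{a:two}.

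\begin{lemma}
\label{lem:welfare}
There is an admissible rule whose price function on $D$ is $\pi$ and whose welfare at every $v\in D$ is at least $(1/2-3\eps)\OPT(v)$.
\end{lemma}

To invert $\pi$, fix prices $\rho$ and a guess $g$ of the lead. Let
\[
b_j=\frac\ell2+\begin{cases}(\rho_j-\ell/2)/\lambda(g_j)&\text{if }\rho_j\ge\ell/2,\\(\rho_j-\ell/2)/\kappa&\text{otherwise.}\end{cases}
\]
With $e_j$ as in~\eqref{eq:e}, consider the following equations in $v\in\R^n$:
\begin{equation}
\label{eq:system}
v_j=b_j+e_j+Me_{\bar\jmath}\qquad\text{for all }j.
\end{equation}

\begin{lemma}
\label{lem:lead}
The system~\eqref{eq:system} has a unique solution $v(g,\rho)$, and $\gamma(v(g,\rho))$ is non-increasing in $g$. Every $v\in D$ and $g\in\R$ satisfy $v=v(g,\bar\pi(v,g))$.
\end{lemma}

\begin{proof}
For $|g|\le\tau$ we have $e=0$ and $v=b$. As $g$ rises, $b_j$ weakly falls on $A$ and weakly rises on $B$. So the lead weakly falls.

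For $g\ge\tau$, the vector $b$ does not depend on $g$, and $e_j=0$ on $B$. Write $e$ for $(e_j)_{j\in A}$. When $g>\tau$, the system says that $e=\Phi(e)$, where $\Phi_j(e)$ is the unique $t>0$ with
\begin{equation}
\label{eq:Phi}
\log t+\delta Mt=\log E_j(b_A+e,\,g)-\delta(1+b_{\bar\jmath}).
\end{equation}
The left side has slope at least $\delta M=\Lambda^3$. Hence $\Phi$ is a contraction with factor $\Lambda^{-2}$, and the solution exists and is unique.

Let $e$ and $e'$ be the solutions for $g>g'\ge\tau$, and let $m=\|e-e'\|$. Then $e_j-e'_j\ge-\Lambda^{-2}m$ for all $j\in A$. For $g'>\tau$ this holds because $\Phi$ is a contraction that is non-decreasing in $g$, and for $g'=\tau$ it holds because $e'=0$. It follows that $e_j-e'_j=m$ for some $j$. In passing from $g'$ to $g$, the values on $A$ change by $e-e'$ and those on $B$ change by $M(e-e')$. The partial derivatives of each $W_S$ in its own side lie in $[\alpha,1]$. So $W_A$ rises by at most $nm$, while $W_B$ rises by at least $Mm(\alpha-n\Lambda^{-2})\ge nm$. Again the lead weakly falls. The case $g\le-\tau$ is symmetric.

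Finally, for $v\in D$, inequality~\eqref{eq:E} shows that $\bar\pi_j(v,g)<\ell/2$ is possible only if $e_{\bar\jmath}>0$. In that case $\lambda(g_j)=\kappa$. So for $\rho=\bar\pi(v,g)$, equation~\eqref{eq:system} is a rearrangement of~\eqref{eq:pitwo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $n$ be even, and suppose $\pi(v)=\rho$ with $v\in D$. By Lemma~\ref{lem:lead}, $v=v(\gamma(v),\rho)$, and $\gamma(v)$ is a zero of the strictly increasing function
\begin{equation}
\label{eq:Psi}
\Psi(g)=g-\gamma(v(g,\rho)).
\end{equation}
Thus $\rho$ determines $\gamma(v)$, and hence $v$. Lemma~\ref{lem:welfare} gives the welfare bound after rescaling $\eps$.

For odd $n$, run this rule on the first $n-1$ agents with all allocations multiplied by $2/3$. Let $x_n=v_n^\sigma/3$, where $\sigma>0$ satisfies $\ell^\sigma\ge1-\eps$. The result is feasible. The first $n-1$ prices are unchanged, and $\pi_n=\sigma v_n/(1+\sigma)$ determines $v_n$. The welfare is at least $(1/3-\eps)(\OPT(0,v_{-n})+v_n)\ge(1/3-\eps)\OPT(v)$.
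\end{proof}

\subsection{Impossibility Results for All Continuous Mechanisms}
\label{s:imp}

We first show that the agent $o$ cannot be dropped from Theorem~\ref{thm:main}. Consider two agents who may both be served. The {\em public good rule} $x^*$ serves both if $v_1+v_2\ge1$, and neither otherwise.

\begin{proposition}
\label{prop:public}
There is a $c>0$ such that no admissible rule $x$ with $\int_{[0,1]^2}\|x-x^*\|\le c$ is identified on $[0,1]^2$.
\end{proposition}

\begin{proof}
By Fubini's theorem there are $a\in[0.55,0.6]$ and $b\in[0.9,0.95]$ such that $\|x-x^*\|$ has integral $O(c)$ along each of the four lines $v_1=a$, $v_1=b$, $v_2=a$, and $v_2=b$. On the horizontal sides of the square $[a,b]^2$, agent $1$ exceeds her threshold $1-v_2$ by at least $0.1$. Monotonicity gives $x_1=1-O(c)$ there, and~\eqref{eq:price} gives $\pi_1=1-v_2+O(c)$. For small $c$, then, $\pi_1>1/4$ on the bottom side and $\pi_1<1/4$ on the top side. Likewise $\pi_2>1/4$ on the left side and $\pi_2<1/4$ on the right side. The linear homotopy from $\pi-(1/4,1/4)$ to $(3/4-v_2,\,3/4-v_1)$ has no zero on the boundary. So $\pi$ has degree $-1$ at $(1/4,1/4)$ on this square.

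On the unit square, $\pi_i=0$ where $v_i=0$, and $\pi_i$ has a positive minimum where $v_i=1$. For small positive $\rho$, the linear homotopy from $\pi-\rho$ to $v-(1/2,1/2)$ has no zero on the boundary. So $\pi$ has degree $+1$ at $\rho$. By Fact~\ref{f:top}(2), $\pi$ is not one-to-one.
\end{proof}

If a third agent is added to this example, Theorem~\ref{thm:main} gives identified rules arbitrarily close to the public good rule. By Proposition~\ref{prop:public}, some restriction of such a rule to the first two agents is not identified. The condition of \citet{GN} passes to restrictions, so it cannot be used to prove Theorem~\ref{thm:main}.

We next show that a constant loss is necessary in Theorem~\ref{thm:half}. The price of a loser is not controlled by efficiency, so the argument must not depend on it. We find a profile that is locally determined by the winners' thresholds alone, and show that this is impossible under an open map.

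\begin{theorem}
\label{thm:lower}
There are an environment with ten agents and a constant $c>0$ such that no admissible social choice function is identified on $D=[1/24,1]^{10}$ and has welfare at least $(1-c)\OPT(v)$ at every $v\in D$.
\end{theorem}

\begin{proof}
The agents are $0,1,\dots,9$. Let $S=\{1,\dots,9\}$ and
\[
C_1=\{1,2\},\quad C_2=\{3,4,5\},\quad C_3=\{1,6,7\},\quad C_4=\{3,6,7\},\quad C_5=\{6,7,8,9\}.
\]
A set is feasible if it omits agent $0$ or is disjoint from some $C_k$. Let $s_k(v)=\sum_{i\in C_k}v_i-v_0$, and take
\[
v^*=(11;\ 6,6;\ 6,3,3;\ 3,4;\ 3,3)/12,\qquad\text{so that}\qquad s(v^*)=(1,1,2,2,2)/12.
\]
Near $v^*$, every $s_k$ is positive and smaller than every value. So $S$ is the unique optimal set, and the threshold above which $i\in S$ belongs to the optimum is
\[
t_i(v)=v_i-\min_{k:\,i\in C_k}s_k(v).
\]
Choose a closed ball $\mathcal B$ around $v^*$, interior to $D$, on which these statements hold, $s_1<s_3$, $s_2<s_4$, and $1/16\le t_i\le v_i-1/16$ for all $i\in S$.

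We claim that $v^*$ is the only point of $\mathcal B$ with $t_S(v)=t_S(v^*)$. Let $v=v^*+d$ be such a point. Then $d_1=d_2=s_1(d)$, which gives $d_1=d_0$. Next $d_3=d_4=d_5=s_2(d)$, which gives $d_3=d_0/2$. Also $d_6=d_7$, and $d_8=d_9=s_5(d)$, which gives $d_8=d_0-2d_6$. The equation for agent $6$ now reads
\[
d_6=\min\{s_3(d),s_4(d),s_5(d)\}=\min\{2d_6,\ 2d_6-d_0/2,\ d_0-2d_6\}.
\]
Hence $d_6\ge0$ and $2d_6\ge d_0\ge3d_6$. So $d_6=d_0=0$, and $d=0$. By compactness, $\|t_S(v)-t_S(v^*)\|$ has a positive minimum on the boundary of $\mathcal B$.

Let $x$ be admissible with welfare at least $(1-c)\OPT$ on $D$. Fix $v\in\mathcal B$ and $i\in S$, and let agent $i$ have value $z$. If $z\ge t_i+\sqrt c$, every feasible set without $i$ is at least $\sqrt c$ below the optimum. As $\OPT\le10$, we get $x_i(z,v_{-i})\ge1-10\sqrt c$. In the same way $x_i(z,v_{-i})\le10\sqrt c$ at $z=t_i-\sqrt c$, and by monotonicity at all smaller $z$. So $\pi_i(v)=t_i(v)+O(\sqrt c)$ uniformly on $\mathcal B$.

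For small $c$, the set $Z=\{v\in\mathcal B:\pi_S(v)=\pi_S(v^*)\}$ therefore avoids the boundary of $\mathcal B$. It is compact and contains $v^*$. Let $v'$ maximize $\pi_0$ on $Z$. If $\pi$ were one-to-one on $D$, then by Fact~\ref{f:top}(1) the image of $\mathcal B$ would contain a neighborhood of $\pi(v')$. That neighborhood includes a vector with the same prices on $S$ and a larger price for agent $0$. This contradicts the choice of $v'$.
\end{proof}

\section{Computational Methods for Inverting the Price Function}
\label{s:comp}

Both proofs of identification are constructive. This section turns them into algorithms and bounds the effect of errors in the observed prices. Proofs are in Appendix~\ref{a:comp}.

\subsection{Computation through Two Levels}

For the rule of Lemma~\ref{lem:table}, each of the following steps inverts increasing functions of one variable.
\begin{enumerate}
\item Compute $y_1=\rho_1/\mu$, and from it the curve $Q_2$. Solve $Q_2(y_2)=\rho_2$.
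\item For each $i\ge3$, compute $Q_i$ from $(y_1,y_2)$, and solve $Q_i(r(v_i)+\theta v_i)=\rho_i$.
\item Compute $H_1$ and $H_2$, and solve for $v_1$ and $v_2$ from $y_1$ and $y_2$.
\end{enumerate}

\begin{theorem}
\label{thm:algone}
Given prices within $\nu$ of $\pi(v)$, the algorithm returns a profile within $L\nu$ of $v$, where $L=(nK)^{O(n)}(\eps\omega)^{-O(1)}$. It reads at most $nK$ entries of the table and runs in time polynomial in $n$, $K$, and $\log(1/(\eps\omega\nu))$.
\end{theorem}

The table need not be stored. For example, its entries can be the outputs of any monotone allocation algorithm on grid points. The exponential factor in $L$ arises because two prices carry the rounded values of all agents. It can be traded against the number of unserved agents.

\begin{proposition}
\label{prop:blocks}
Let $3\le m\le n$. Lemma~\ref{lem:table} holds with at most $2n/m$ exceptional agents in place of agent $1$, for a rule whose inverse price function has Lipschitz constant $(mK)^{O(m)}(n/(\eps\omega))^{O(1)}$.
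\end{proposition}

\subsection{Computation through the Lead}

For the rule of Theorem~\ref{thm:half}, the algorithm is as follows.
\begin{enumerate}
\item Run binary search on $[-n,n]$ for the zero of the function $\Psi$ in~\eqref{eq:Psi}. At each guess $g$, compute $v(g,\rho)$ by iterating the contraction~\eqref{eq:Phi}, or as $b$ if $|g|\le\tau$.
\item Return $v(g,\rho)$ for the final guess.
\end{enumerate}

\begin{theorem}
\label{thm:algtwo}
Given prices within $\nu$ of $\pi(v)$ for some $v\in[\ell,1]^n$, the algorithm returns a profile within $(n/(\eps\ell))^{O(1)}\nu$ of $v$. With an oracle that maximizes welfare over feasible sets, it runs in time polynomial in $n$ and $\log(1/(\eps\ell\nu))$.
\end{theorem}

\appendix

\section{Supporting Material for Section~\ref{s:ident}}

\subsection{Proofs of Lemma~\ref{lem:curves}, Lemma~\ref{lem:code}, and Lemma~\ref{lem:close}}
\label{a:one}

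\begin{proof}[Proof of Lemma~\ref{lem:curves}]
The values and the slopes of $f_{i,c}$ lie in $[\zeta/K,2]$. Let $f(z)=f_{i,c}(r(z))$. Its price is zero at $z=0$ and has derivative
\[
f'_{i,c}(r(z))\,r'(z)\,\frac{\int_0^zf}{f(z)^2}
\]
away from finitely many points. The price is thus constant wherever $r$ is constant, and so it has the form $P_{i,c}(r(z))$ with $P_{i,c}(0)=0$.

Where $r'>0$ we have $z\ge1/(2K)$, and so $\zeta/(2K^2)\le\int_0^zf\le f(z)$. The slopes of $P_{i,c}$ therefore lie between $\zeta^2/(8K^3)=\mu$ and $2K/\zeta\le1/\mu$. Moreover,
\[
z-P_{i,c}(r(z))=\frac{\int_0^zf}{f(z)}\ge\frac{\zeta z}{2K}\ge4\mu z.
\]
Extend $P_{i,c}$ to $[K-1,K]$ with slope $\mu$. It stays below one. The claims for $P_0$ follow from $r(z)\le2Kz$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Each codeword is an integer plus a term of absolute value at most $\tau N^{n+2}<1/4$. For $i=2$ the integer is $c_1$. For $i\ge3$ it is $iKc_1-c_2$, which determines both $c_1$ and $c_2$. Codewords with different integers are more than $1/2$ apart.

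Suppose that the integers agree, and let $k\ge3$ be the largest index at which the two vectors differ. In the sum over indices, index $k$ contributes a difference of at least $N^k$. The smaller indices together contribute at most
\begin{equation}
\label{eq:digits}
(n-1)(K-1)\sum_{l<k}N^l\le\Big(\frac N2-1\Big)\frac{N^k}{N-1}\le\frac{N^k}2-1 .
\end{equation}
So the codewords differ by at least $\tau$.

If $i\ge3$ and $r(v_1),r(v_2)\ge1$, then
\[
s_i=iK\,r(v_1)-r(v_2)+\tau K\sum_{k\ge3}(i-k)N^kr(v_k)+\theta(iKv_1-v_2).
\]
The term $k=i$ vanishes, and the last summand has absolute value at most $\theta nK\le\tau/8$. If $r(v_1)\ge1$, then $s_2=r(v_1)+\tau H_1+\theta v_1$. The remaining claims follow from these two formulas.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $c=r(v_{-i})$. Since $v_{-i}$ is settled, the gate equals one. By Lemma~\ref{lem:code}, $Q_i=P_{i,c}$ for every value $z$ of agent $i$. Let $d(z)=z-\pi_i(z,v_{-i})$ and $d_0(z)=z-P_{i,c}(r(z))$. Lemma~\ref{lem:curves} and~\eqref{eq:level} give
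\[
0\le d_0-d\le\mu^3z,\qquad d_0\ge4\mu z,\qquad d\ge3\mu z.
\]
Hence $0\le\log(d_0/d)\le\mu^2/3$ and $0\le1/d-1/d_0\le\mu/(12z)$. Since $v_i\ge1/K$, replacing $d$ by $d_0$ changes the logarithm of~\eqref{eq:xhat} by at most $\mu K\le\zeta/8$.

By the converse in Lemma~\ref{lem:design}, the expression with $d_0$ equals $f_{i,c}(r(v_i))/f_{i,c}(K-1)$. So $f_{i,c}(K-1)\hat x_i(v)$ is within $2(e^{\zeta/8}-1)\le\zeta$ of $f_{i,c}(r(v_i))$. The latter is within $\zeta$ of $\bar x_i(r(v))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:welfare}}
\label{a:two}

Fix $j$ and $v_{-j}\in[\ell,1]^{n-1}$, and let $z=v_j$ range over $[\ell,1]$. Primes denote derivatives in $z$. The functions below are Lipschitz, so it suffices to bound their derivatives almost everywhere. We have $\gamma_j'=U_j'=q_j\ge\alpha$ and $0\le q_j'\le\Lambda q_j$.

\paragraph{Monotonicity.}
As $z$ grows, it passes through at most three intervals, in the following order.
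\begin{itemize}
\item {\em Trailing} ($\gamma_j\le-\tau$). Here $e_j=0$ and $\lambda=\kappa$. Both factors of $e_{\bar\jmath}$ in~\eqref{eq:e} are non-increasing in $z$, so $\pi_j$ is strictly increasing. As $e_{\bar\jmath}\le1$ and $\kappa M=\ell/4$, we have $\ell/4\le\pi_j\le3\ell/4$.
\item {\em Tied} ($|\gamma_j|\le\tau$). Here $\pi_j=\ell/2+\lambda(\gamma_j)(z-\ell/2)$, which is strictly increasing and lies in $(\ell/2,z)$.
\item {\em Leading} ($\gamma_j\ge\tau$). Let $V=\min\{\gamma_j-\tau,U_j\}$ and $s=\exp(-\delta(1+v_{\bar\jmath}))\in[1-2\delta,1)$. Then $\pi_j=\ell/2+(1-\eta)(z-\ell/2-sV/q_j)$, which lies in $(\ell/2,z)$. Since $V'=q_j$, we have $(sV/q_j)'\le s<1$. So $\pi_j$ is strictly increasing.
\end{itemize}

\paragraph{The allocation.}
Let $x^0(v)=G(\gamma)\,q^A(v)+G(-\gamma)\,q^B(v)$, so that $x^0_j=G(\gamma_j)q_j$. For $v\in[0,1]^n$, let $\bar v$ be its projection onto $D$, and extend the prices by $\pi_j(v)=\min\{1,v_j/\ell\}\,\pi_j(\bar v)$. By the previous paragraph and compactness of $D$, Lemma~\ref{lem:design} applies. Let $x_j=x^0_j(1,\bar v_{-j})\,\hat x_j$. Then $x(v)\le x(\bar v)$, so feasibility needs to be checked only on $D$.

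We claim that $|\log(x_j/x_j^0)|\le2/\Lambda$ on the tied and leading intervals. The logarithm is zero at $z=1$. Let $d=z-\pi_j$ and $u=d\,x_j^0$. With $V=0$ on the tied interval, on both intervals
\[
u=\eta\,q_j\,(z-\ell/2)+(1-\eta)sV.
\]
By~\eqref{eq:xhat}, $(\log(d\,x_j))'=1/d$. Therefore
\[
\big(\log(x_j/x_j^0)\big)'=\frac1d-\frac{u'}u=\frac{x_j^0-u'}{u}.
\]

The tied interval has length at most $2\tau/\alpha$. On it, both $1/d$ and $u'/u$ lie in $[0,2/(\eta\ell)]$. It thus contributes at most $4\tau/(\alpha\eta\ell)\le1/\Lambda$.

On the leading interval $x^0_j=q_j$, and
\[
\frac{u'}{q_j}=\eta\frac{q_j'}{q_j}(z-\ell/2)+\eta+(1-\eta)s\ \in\ [1-2\delta,\,1+\delta].
\]
So $|x_j^0-u'|\le4\delta u'$. Since $\Lambda^{-4}\le u\le1$, this interval contributes at most $4\delta\log\Lambda^4\le1/\Lambda$. This proves the claim.

On the trailing interval, $x_j$ is at most its value at the right endpoint. That endpoint is either $z=1$ or a tied point. In both cases $x_j\le2\eta\, e^{2/\Lambda}\le3\eta$.

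\paragraph{Feasibility and welfare.}
We have $1\le G(g)+G(-g)\le1+2\eta$, so $x^0\in(1+2\eta)X$. Hence $x\le e^{2/\Lambda}x^0+3\eta\mathbf 1\in(1+\eps)X$. The required rule is $x/(1+\eps)$, which has the same prices as $x$.

One of the two sides holds at least half of the welfare of an optimal set, and $\OPT(v)\ge\ell$. Therefore
\[
\max\{W_A,W_B\}\ge(1-\eps)\OPT/2-\eps\ell/2\ge(1-2\eps)\OPT/2.
\]
Each side $S$ has $v\cdot q^S\ge W_S$. The sides that are within $\tau$ of the larger smoothed welfare have total weight at least one in $x^0$, and the claim applies to their agents. So the welfare of the rule is at least
\[
\frac{e^{-2/\Lambda}}{1+\eps}\big(\max\{W_A,W_B\}-\tau\big)\ge\frac{(1-\eps)^2(1-3\eps)}{2}\OPT\ge\Big(\frac12-3\eps\Big)\OPT.
\]
This completes the proof. \qed

\section{Supporting Material for Section~\ref{s:comp}}
\label{a:comp}

\begin{proof}[Proof of Theorem~\ref{thm:algone}]
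Before each inversion, move the target to the nearest point of the range of the function being inverted. Every step is then Lipschitz:
\begin{itemize}
\item each curve $Q_i$ has slopes at least $\mu$;
\item the map from $(y_1,y_2)$ to $Q_i$ has Lipschitz constant $O(N/\tau)$;
\item each level $y_i$ has slope at least $\theta$ in $v_i$;
\item the functions $H_1$ and $H_2$ have Lipschitz constant at most $N^{n+2}/\omega$.
\end{itemize}
Each output is obtained by composing a constant number of these steps, which gives the bound on $L$. For the same reason, it suffices to carry out each step by binary search to accuracy $\nu$.

To compute $Q_i$ we need the codeword within $\tau/4$ of $s_i$, if there is one. By~\eqref{eq:digits}, it is found by rounding $s_i$ to an integer, then rounding off the entries $c_k$ in decreasing order of $k$, and checking the result. The curve $P_{i,c}$ is an explicit piecewise rational function determined by $K$ entries of the table.
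\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Partition the agents into blocks with sizes in $[m,2m)$, and number them from $1$ within each block. Keep $\zeta$ and $\mu$, and take $N=4mK$, $\tau=\mu^4/N^{2m+4}$, and $\theta=\tau/(8N)$. Define the levels within each block as before. The first two agents of each block are exceptional. They have price $P_0(y_i)$ and factor $a_i=\zeta$.

Every other agent $i$ uses the signal $s_i$ from her own block and the signal $2Ky_1-y_2$ from each other block. The latter has codewords $2Kc_1-c_2+\tau K\sum_{k\ge3}(2-k)N^kc_k$. No coefficient vanishes, so by the proof of Lemma~\ref{lem:code} these codewords are $\tau$ apart and encode the whole block. In~\eqref{eq:pione}, let the weight of $P_{i,c}$ be the product, over all blocks, of the block's gate $\clip(2\min\{y_1,y_2\}-3)$ and its factor $\beta$.

The factors from other blocks do not depend on $v_i$. So the proofs of monotonicity, feasibility, and accuracy are unchanged. To invert, read the levels of all exceptional agents from their prices. Then recover the values of the other agents, and finally those of the exceptional agents. The Lipschitz bounds in the previous proof apply with the new parameters and an additional factor of $n$.
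\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algtwo}]
For odd $n$, take $\sigma=\eps\ell$, which satisfies $\ell^\sigma\ge1-\eps$. The last value is then read directly from the last price. So assume that $n$ is even.

We first show that $v(g,\rho)$ is Lipschitz in $\rho$, uniformly in $g$. A change $\Delta\rho$ changes $b$ by at most $\|\Delta\rho\|/\kappa$. By~\eqref{eq:Phi},
\[
\|\Delta e\|\le\Lambda^{-2}\big(\|\Delta b\|+\|\Delta e\|\big)+\|\Delta b\|/M,
\]
so $\|\Delta e\|\le\|\Delta b\|$. Thus $v(g,\rho)$ changes by at most $(M+1)\|\Delta\rho\|/\kappa$.

Next, for $v\in D$, the map $g\mapsto\bar\pi(v,g)$ is Lipschitz. Indeed, $E_j$ is $(1/\alpha)$-Lipschitz in $g$, the function $\lambda$ is $1/(\eta\tau)$-Lipschitz, and the factor multiplying $\lambda$ in~\eqref{eq:pitwo} has absolute value at most $M+1$. Let $L=\Lambda^{O(1)}$ bound both Lipschitz constants.

Suppose $\|\rho-\pi(v)\|\le\nu$, and let $g^*=\gamma(v)\in[-n,n]$. By Lemma~\ref{lem:lead}, $v=v(g,\bar\pi(v,g))$ for every $g$. Therefore
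\begin{equation}
\label{eq:stable}
\|v(g,\rho)-v\|\le L\,\|\rho-\bar\pi(v,g)\|\le L\nu+L^2|g-g^*|.
\end{equation}
Since $\gamma$ is $n$-Lipschitz, $|\Psi(g^*)|\le nL\nu$. By Lemma~\ref{lem:lead}, $\Psi$ increases at rate at least one. If $\Psi$ is evaluated to within $\nu$, its computed sign thus agrees with that of $g-g^*$ whenever $|g-g^*|>(nL+1)\nu$. Binary search down to an interval of length $\nu$ ends within $(nL+2)\nu$ of $g^*$. Inequality~\eqref{eq:stable} then gives the error bound.

The functions $W_S$ and $q^S$ are the value and the maximizer of a strongly concave program over a polytope with a linear optimization oracle. The ellipsoid method computes them in time polynomial in $n$, the input length, and the number of bits of accuracy \citep{GLS}. Equation~\eqref{eq:Phi} is solved by binary search. Since $\Phi$ contracts by the factor $\Lambda^{-2}$, each evaluation of $\Psi$ takes $O(\log(\Lambda/\nu))$ iterations.
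\end{proof}

\end{document}
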